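# Two Layers Suffice: Geometric Thickness, Simultaneous Embedding and Partial Planarity Are ∃ℝ-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that three straight-line drawing problems are complete for the existential theory of the reals. The first is to draw a graph so that a given set of edges is free of crossings. The second is to draw two planar graphs simultaneously, even if they share no edge. The third is to decide whether a simple graph has geometric thickness at most $k$, for any fixed $k\ge2$. The first problem was left open by Angelini et al. and by Schaefer. For the other two, ∃ℝ-completeness was known only for at least 31 graphs, and only for multigraphs with $k\ge30$, respectively.

## 1. Introduction

A *straight-line drawing* places the vertices of a graph at distinct points, with no vertex in the relative interior of an edge. It is *plane* if no two edges cross. The class ∃ℝ consists of the problems that reduce in polynomial time to the existential theory of the reals. It contains NP.

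**Geometric partial planarity.** Given a graph $G$ and $F\subseteq E(G)$, is there a straight-line drawing in which no edge of $F$ is crossed? Angelini et al. [1] asked for the complexity of this problem. Schaefer [16] solved the version with curved edges in polynomial time. He also proved ∃ℝ-completeness of the straight-line version in which each edge of $F$ may be crossed once, and suggested that the original problem is equally hard. It is listed as open in the ∃ℝ compendium [18, CG-Open8].

**Theorem 1.** *Geometric partial planarity is ∃ℝ-complete, even if every component of $(V(G),F)$ has at most ten vertices.*

**Simultaneous geometric embedding.** Given $k$ graphs on one vertex set, can the vertices be placed so that all $k$ straight-line drawings are plane [2]? This is NP-hard for $k=2$ [8]. It was proved ∃ℝ-complete for unbounded $k$ [12, 3], then for $k=240$ by Schaefer [17], and then for 31 edge-disjoint graphs by Förster et al. [9]. The case of two graphs remained open; see [11].

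**Theorem 2.** *Simultaneous geometric embedding is ∃ℝ-complete for two edge-disjoint graphs.*

**Geometric thickness.** A graph has geometric thickness at most $k$ if it has a straight-line drawing whose edges can be partitioned into $k$ plane *layers*. Dillencourt, Eppstein and Hirschberg [6] asked for the complexity of this parameter and considered NP-completeness plausible. Durocher, Gethner and Mondal [7] proved NP-hardness for $k=2$. Förster et al. [9] proved ∃ℝ-completeness for *multigraphs* and $k\ge30$. To my knowledge, ∃ℝ-hardness for simple graphs was not known even with $k$ part of the input. Our main result is the following.

**Theorem 3.** *For every fixed $k\ge2$, deciding whether a simple graph has geometric thickness at most $k$ is ∃ℝ-complete.*

The number two is optimal in Theorems 2 and 3, since $k=1$ is planarity testing. None of the three problems is in NP unless NP = ∃ℝ.

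**Method.** All reductions start from pseudoline stretchability. Theorem 1 uses a ten-vertex gadget that forces two point sets to be linearly separable (Section 3). Theorems 2 and 3 rest on the fact that two plane graphs can force a whole family of crossing cycles to be convex (Sections 4 and 5). For Theorem 3 we must also force the partition into layers. We add many vertices while keeping the total number of edges missing from $k$ triangulations fixed. Almost every new vertex is then the hub of a wheel in every layer, and this determines the layers of its edges (Section 6).

Some ingredients have precedents. Encoding an arrangement by points in its cells is used in [10, 13]. Stretchability is reduced to a problem about convex sets in [15]. Frames of subdivided edges are used in [9], and nearly extremal graphs serve as gadgets in [7].

## 2. Preliminaries

All three problems lie in ∃ℝ: quantify over the coordinates and, for thickness, over the layer of each edge. We prove only hardness.

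A *simple pseudoline arrangement* $\mathcal A$ consists of $n\ge3$ graphs of continuous functions $\mathbb R\to\mathbb R$. Any two meet exactly once and cross there, and no three share a point. The orders of the crossings along the pseudolines determine $\mathcal A$ up to a homeomorphism of the plane. The arrangement is *stretchable* if some arrangement of straight lines has the same orders. Deciding this is ∃ℝ-complete [14, 19].

**Lemma 4.** *Suppose a point is assigned to each cell of $\mathcal A$ so that, for every pseudoline, some line strictly separates the points of the cells on one side from those of the cells on the other side. Then $\mathcal A$ is stretchable.*

*Proof.* Any three pseudolines define seven sign vectors of cells. The three corresponding lines realize all seven, so they are in general position and miss the same eighth vector. The missing vector is the negative of the sign vector of the bounded triangle. Hence the crossing of any two lies on the same side of the third in both arrangements. These data determine the order of the crossings along each line. ∎

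A *plane graph* is a graph with a fixed crossing-free drawing by curves. It may be disconnected and may have isolated vertices. Two drawings are *equivalent* if an orientation-preserving homeomorphism of the plane maps one to the other, respecting labels. An equivalence class is specified by the rotations at the vertices, the outer faces of the components, and the nesting of components in faces.

A sufficiently small perturbation of a plane straight-line drawing is plane and equivalent to it. We may therefore perturb vertices into general position. This also removes accidental incidences between objects of different layers.

We use three known facts.

* **Triangulations** [5, Ch. 4]. Every simple plane graph on $n\ge4$ vertices extends, by adding edges, to a simple triangulation. This has $3n-6$ edges and is 3-connected. The faces at each vertex form a wheel.
* **Whitney's theorem** [5, Ch. 4]. Any two crossing-free drawings of a 3-connected graph on the sphere differ by a homeomorphism of the sphere.
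* **Extension theorem** (Chan et al. [4, Theorem 1]). If a plane straight-line drawing of a subgraph $H$ extends to a crossing-free drawing of $G$, then it extends to one with the same embedding and at most $72|V(H)|$ bends per edge.

## 3. Geometric partial planarity

### Construction

Let $X$ contain one vertex for each cell of $\mathcal A$. A pseudoline splits $X$ into two nonempty sets $X^+$ and $X^-$. A *separator* for this pseudoline is built as follows.

1. Take a wheel with hub $h$ and rim $w_0w_1\dots w_8$, with indices modulo 9. Put its 18 edges in $F$.
2. For $j=0,1,2$, complete $w_{3j},w_{3j+1},w_{3j+2},w_{3j+3}$ to a $K_4$. The new edges are the *lid* $w_{3j}w_{3j+3}$ and two *diagonals*. Let $Q_j$ be the 4-cycle formed by the lid and the three rim edges.
3. Join every vertex of $X^+$ to $w_1,w_2$. Join every vertex of $X^-$ to $w_4,w_5,w_7,w_8$.

The edges in steps 2 and 3 are not in $F$. The graph $G$ consists of $X$ and two separators for each pseudoline.

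### A stretching gives a drawing

Consider the model

$$
\begin{gathered}
w_0=(-9,0),\quad w_1=(-3,-1),\quad w_2=(3,-1),\quad w_3=(9,0),\quad w_4=(6,-2),\\
w_5=(3,-5),\quad w_6=(0,-9),\quad w_7=(-3,-5),\quad w_8=(-6,-2),\quad h=(0,-3).
\end{gathered}
$$

The wheel is plane, and each $Q_j$ is a convex trapezoid outside it. The upward rays from $w_1,w_2$ and the downward rays from $w_4,w_5,w_7,w_8$ meet the wheel only at their starting points.

Take a stretching of $\mathcal A$ and put each vertex of $X$ in its cell. For each separator choose a point $z$ on its line. Choose these points distinct, with no two of them collinear with a point of $X$. Let $d$ be the direction of the line and $\nu$ its normal pointing towards $X^+$. Place the model by the affine map

$$(x,y)\mapsto z+\varepsilon x\,d+\varepsilon^2y\,\nu .$$

Let $\varepsilon\to0$. In model coordinates, the edges to $X^+$ tend to the upward rays and the edges to $X^-$ tend to the downward rays. So they do not cross their own wheel. They also miss every other wheel, because that wheel shrinks to a point lying on no segment from $z$ to $X$. For small $\varepsilon$, no edge of $F$ is crossed.

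### A drawing gives a stretching

Take a straight-line drawing in which $F$ is uncrossed. Each wheel has nine triangular faces and one *rim face*. Deleting the vertices of a wheel leaves $G$ connected, so the rest of $G$ lies in a single face of that wheel. This face is incident with $w_1,w_4,w_7$, so it is the rim face.

Fix a pseudoline. Each of its two wheels lies in the rim face of the other, so these faces cannot both be bounded. Consider a separator whose rim face is unbounded.

Its lids and diagonals lie in the rim face, since their endpoints share no other face. The lids pairwise share endpoints and so do not cross. They divide the rim face into four faces, bounded by $Q_0,Q_1,Q_2$ and the triangle $\Delta=w_0w_3w_6$.

A diagonal of $Q_j$ starts at $w_{3j+1}$ or $w_{3j+2}$ in the face bounded by $Q_j$. It cannot cross the rim, and it shares an endpoint with the lid, so it stays in that face. Every simple quadrilateral has an interior diagonal. Thus this face is the interior of $Q_j$, both diagonals are interior, and $Q_j$ is convex. The unbounded face is therefore the one bounded by $\Delta$. In particular, the interiors of the $Q_j$ are disjoint subsets of the interior of $\Delta$.

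Let $S_j$ be the intersection of the three open half-planes that are bounded by the lines of the rim edges of $Q_j$ and contain its interior. A vertex of $X$ adjacent to both $w_{3j+1}$ and $w_{3j+2}$ lies in $S_j$, because both edges start into the interior of $Q_j$. Hence

$$X^+\subseteq S_0,\qquad X^-\subseteq S_1\cap S_2 .$$

A point of $S_j$ lies either in the interior of $Q_j$ or in the closed half-plane $H_j$ beyond its lid. Suppose a point lies in all three $S_j$. If it is interior to $\Delta$, it is interior to all three $Q_j$, which is impossible. Otherwise it lies in $H_0\cap H_1\cap H_2$. This set is empty, since barycentric coordinates cannot all be nonpositive.

The finite sets $X^+$ and $X^-$ thus lie in disjoint convex sets, so a line strictly separates them. By Lemma 4, $\mathcal A$ is stretchable. This proves Theorem 1. ∎

## 4. Two plane graphs with prescribed embeddings

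Let $R$ ("red") and $B$ ("blue") be plane graphs on the same vertex set, each with its own drawing. A *realization* of $(R,B)$ is a placement of the vertices for which both straight-line drawings are plane and equivalent to the given ones.

**Proposition 5.** *From $\mathcal A$ one can construct, in polynomial time, edge-disjoint simple plane graphs $R,B$ that have a realization if and only if $\mathcal A$ is stretchable. Moreover, no placement realizes one of them together with the mirror image of the other.*

### Bands

Thicken a bounded part of the $i$-th pseudoline, containing all its crossings, to a thin topological rectangle $K_i$. Direct its boundary $C_i$ counterclockwise. Two boundaries cross in four points, and the regions $K_i\cap K_j$ are pairwise disjoint.

Let $H$ be the plane graph formed by these boundaries, with the following vertices:

* the four corners of each $K_i$;
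* the crossings of the boundaries;
* for each crossing $x$ of $C_i$ and $C_j$ with $i<j$, four new vertices on $C_j$, so that $p',p,x,q,q'$ are consecutive in this order along $C_j$.

**Lemma 6.** *If $H$ has an equivalent straight-line drawing in which each $C_i$ turns left at each of its vertices, then $\mathcal A$ is stretchable.*

*Proof.* A simple polygon with only left turns is strictly convex. Let $s_i$ be the segment between two opposite corners of $K_i$. Apart from its endpoints, it lies in the interior of $K_i$.

Each convex region $K_i\cap K_j$ separates the two ends of $K_i$. So $s_i$ passes through these regions in the order prescribed by $\mathcal A$. The boundary of $K_i\cap K_j$ consists of four arcs, alternately from $C_i$ and $C_j$. The segment $s_i$ joins the two arcs of $C_j$, and $s_j$ joins the two arcs of $C_i$. Hence they cross inside $K_i\cap K_j$. The lines spanned by the $s_i$ therefore stretch $\mathcal A$. ∎

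### Forcing left turns

Start with $R=H$ and with $B$ edgeless, and add the following gadgets. A vertex with no edge of some colour is an isolated vertex of that graph.

**Crossing gadgets.** At a crossing $x$ with its vertices $p',p,q,q'$, draw red edges $p'x$ and $xq'$ just inside $K_j$. Then $(p',p,x)$ and $(x,q,q')$ are counterclockwise red faces. Put a new vertex $r$ in the red face to the right of the directed edge $xq$. Add a counterclockwise blue triangle $(p,r,q)$.

**Clamps.** Let $v$ be a vertex of $H$ that is not of type $p$ or $q$. Let $C_i$ be the cycle through $v$, taking the smaller index if $v$ is a crossing. Let $u$ and $w$ be the predecessor and successor of $v$ on $C_i$.

Attach two small red triangles at $v$, each with two new corners. In the counterclockwise order at $v$, the first comes immediately before $vw$ and the second immediately after $vu$. The first encloses only a new vertex $a$, and the second encloses only a new vertex $b$. Add a counterclockwise blue triangle $(v,a,b)$.

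The blue triangles are vertex-disjoint. In the drawing of $B$, each triangle $(p,r,q)$ encloses exactly its crossing $x$ and the six new vertices of the clamp at $x$. The triangles $(v,a,b)$ enclose nothing.

**Lock.** Finally, in the outer faces of both graphs, add a copy of the configuration

$$z_1=(0,0),\quad z_2=(1,0),\quad z_3=(0,1),\quad z_4=(-1,3),\quad z_5=(3,-1).$$

It has a red triangle $z_1z_2z_4$, which encloses $z_3$, and a blue triangle $z_1z_3z_5$, which encloses $z_2$.

The graphs $R$ and $B$ are edge-disjoint and have $O(n^2)$ vertices.

### Proof of Proposition 5

Each colour of the lock by itself forces $(z_1,z_2,z_3)$ to be counterclockwise. This proves the last assertion.

Suppose $(R,B)$ has a realization. The red triangles $(p',p,x)$ and $(x,q,q')$ force left turns of $C_j$ at $p$ and $q$. Since $x$ lies inside the counterclockwise triangle $(p,r,q)$, the cycle $C_j$ also turns left at $x$.

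At a clamp, the red drawing forces the directions $va,vw,vu,vb$ to occur in this counterclockwise order. The blue triangle forces the counterclockwise angle from $va$ to $vb$ to be less than $\pi$. So the angle from $vw$ to $vu$, which is the interior angle of $C_i$ at $v$, is less than $\pi$. This accounts for every turn of every cycle, and Lemma 6 applies.

Conversely, take a stretching of $\mathcal A$, reflected if necessary, and let the $K_i$ be long thin rectangles. This gives an equivalent straight-line drawing of $H$. Place $p',p,q,q',r$ very close to their crossing $x$, with $r$ in its prescribed face. The triangle $(p,r,q)$ has $x$ on its side $pq$ and contains no other vertex.

Now bend each side of each rectangle outwards into a circular arc of very large radius. Move the vertices onto these arcs, with crossings going to the crossings of the arcs, and keep the edges straight. The vertices move arbitrarily little, so the drawing of $H$ stays equivalent. Every $C_i$ becomes strictly convex. Each crossing $x$ moves into the interior of its triangle $(p,r,q)$, and the chords $p'x$ and $xq'$ cut off thin empty triangles.

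It remains to draw the clamps. The angle from $vw$ to $vu$ is less than $\pi$. Draw the two red triangles tiny, and so close in direction to $vw$ and $vu$ that the angle including both is still less than $\pi$. Put $a$ and $b$ inside them, much closer to $v$ than the other four new vertices. Then $(v,a,b)$ is counterclockwise and empty. A clamp at a crossing lies inside that crossing's triangle $(p,r,q)$, and every other clamp lies outside all such triangles. Place the lock far away. This is a realization. ∎

## 5. Frames and simultaneous embedding

We now force the prescribed embeddings. Fix $k\ge2$; Theorem 2 needs only $k=2$.

Take three disjoint copies of the pair $(R,B)$, and let $V$ be their combined vertex set. Let $P_1$ be the plane graph formed by the copies of $R$, drawn in three disjoint closed discs. Define $P_2$ from $B$ in the same way. For $3\le i\le k$, let $P_i$ be edgeless on $V$. The edges of $P_i$ are the *rigid edges of colour $i$*.

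For each $i$, extend $P_i$ to a simple plane triangulation $T_i$ on $V$. Modify it as follows.

* Subdivide once every edge of $T_i$ that is not in $P_i$.
* For each edge $e=uv$ of $P_i$, keep $e$ and add paths $u\,m'_e\,v$ and $u\,m''_e\,v$, one on each side of $e$.
* Each face of $T_i$ has now become a hexagon. Put a hub in it and join the hub to its six vertices.

Call the resulting triangulation $\Theta_i$. The *frame* of colour $i$ is $\Phi_i=\Theta_i-E(P_i)$. It is a union of wheels, one for each face of $T_i$. Vertices outside $V$ are *private*, and different colours have different private vertices.

**Lemma 7.** *The frame $\Phi_i$ is 3-connected. If $u,v\in V$ are distinct and $uv\notin E(P_i)$, then $\Phi_i+uv$ is not planar.*

*Proof.* Delete any two vertices. Each wheel remains connected and retains a vertex of $V$. Surviving vertices of $V$ that are adjacent in $T_i$ lie in a common wheel. Since $T_i$ is 3-connected, the remaining graph is connected.

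The only faces of $\Phi_i$ with two vertices of $V$ are the quadrilaterals $u\,m'_e\,v\,m''_e$ with $e=uv\in E(P_i)$. The second claim follows from Whitney's theorem. ∎

**Lemma 8.** *Suppose $V$ is placed so that, for $i=1,2$, the straight-line drawing of $P_i$ extends to a crossing-free drawing of $\Theta_i$ by curves. Then $\mathcal A$ is stretchable.*

*Proof.* By Lemma 7 and Whitney's theorem, a homeomorphism $h_i$ of the sphere maps the original drawing of $\Theta_i$ to the new one. The point $h_i^{-1}(\infty)$ lies in at most one of the three discs. So for some copy of $(R,B)$, both of its discs are mapped into the plane.

By the Schoenflies theorem, this copy of $R$ is drawn equivalently to $R$ or to its mirror image. The same holds for $B$. By Proposition 5, both or neither are mirrored. After a reflection if necessary, we have a realization, so $\mathcal A$ is stretchable. ∎

Let $\Psi_i$ be obtained from $\Phi_i$ by subdividing each edge $72|V|+12$ times. The subdivision vertices are also private. Let $W$ be the union of the vertex sets of all the $\Psi_i$.

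**Proof of Theorem 2.** Take $k=2$ and the edge-disjoint graphs $P_1\cup\Psi_1$ and $P_2\cup\Psi_2$, both regarded as graphs on $W$. If they have a simultaneous geometric embedding, then $\mathcal A$ is stretchable by Lemma 8.

Conversely, suppose $\mathcal A$ is stretchable. Three distant copies of a realization of $(R,B)$ realize $(P_1,P_2)$. By the extension theorem, each $P_i$ extends to a crossing-free drawing of $\Theta_i$ with at most $72|V|$ bends per edge. Put subdivision vertices at the bends, put the remaining ones along the edges, and perturb into general position. ∎

## 6. Geometric thickness

The goal is to force each frame into a layer of its own. Lemma 7 will then force every rigid edge into the correct layer.

### 6.1 Cables and links

Call the edges of $\Psi_i$ the *cables of colour $i$*. A *link of colour $i$* is a pair of such cables of one of two kinds:

* **(a)** any two cables with a common private endpoint;
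* **(b)** for each rigid edge $e$ of colour $i$ and one chosen endpoint $u$ of $e$, the cables at $u$ on the subdivided edges $um'_e$ and $um''_e$.

We take every link twice and regard the two copies as different links. Every cable has a private endpoint, so it belongs to at least two links.

*Any two cables of the same colour are connected by a chain of links.* Indeed, links of kind (a) connect all cables of one subdivided wheel. The wheels of two adjacent faces of $T_i$ either share cables or are joined by a link of kind (b).

In a straight-line drawing, a *$\rho$-needle* for a link is a segment with the following properties. It contains no vertex. It crosses the two cables transversally, at distinct points $P$ and $Q$. It extends beyond each of these points by at least $\rho|PQ|$. Finally, it meets no cable or rigid edge whose colour differs from that of the link.

**Lemma 9.** *If $\mathcal A$ is stretchable, then for every $\rho>0$ there is a placement of $W$ in which every $P_i\cup\Psi_i$ is plane and the links have pairwise disjoint $\rho$-needles.*

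*Proof.* As in the proof of Theorem 2, draw every $\Theta_i$ with straight rigid edges and at most $72|V|$ bends on each other edge. Put all vertices and bends in general position. Choose $\theta\in(0,\pi/4)$ so that any two segments leaving a vertex of $V$, of any colours, form an angle greater than $2\theta$.

Suppose a frame edge $f$ and an edge $g$ are consecutive at a vertex $x$ of $\Theta_i$. We can *swing* $f$ towards $g$ as follows. Let $f$ leave $x$ arbitrarily close to $g$, within the empty angle between them. Then let it follow the boundary of a tiny square around $x$ back to its old route. This keeps the drawing of $\Theta_i$ crossing-free and adds at most six bends.

At each private vertex of $\Theta_i$, swing the edges one after another until they all leave into an open half-plane. For each rigid edge $e$ with chosen endpoint $u$, swing $um'_e$ and $um''_e$ to make an angle less than $\alpha$ with $e$, where $\alpha<\theta$ is small.

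Each end of an edge is swung at most once, so there are enough subdivision vertices for all bends. Insert them and perturb into general position. Now the cables at every private vertex, including each subdivision vertex, leave into an open half-plane.

Take disjoint small discs around the vertices, each meeting only the edges incident with its centre. All needles will lie in these discs.

At a private vertex, use segments of a fixed small length, parallel to the boundary of the half-plane and centred at distances $\delta,2\delta,\dots$ from the vertex. They cross its cables within distance $O(\delta)$ of the vertex. For small $\delta$ they are disjoint $\rho$-needles for the links of kind (a).

For a link of kind (b), consider the wedge at $u$ of half-angle $\theta$ around $e$. Within the disc it meets edges of other colours, and other such wedges, only at $u$. Take a segment perpendicular to $e$ that spans the wedge. It is a $\rho$-needle provided $\tan\theta-\tan\alpha\ge2\rho\tan\alpha$, which holds for small $\alpha$. Use two parallel segments for the two copies of the link. ∎

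### 6.2 The graph

A *spindle* consists of a path and two further vertices, its *apexes*, each joined to all vertices of the path. If the path has $m$ vertices, the spindle has $3m-1$ edges.

Let $C$ be the number of cables and $\Lambda$ the number of links. Put

$$n_0=|W|+2(k-1)\Lambda,\qquad D=3kn_0+C+13k^2\Lambda,\qquad M=(4D+3)(4k+1).$$

The graph $G$ contains the vertices $W$, all rigid edges, and the following spindles. The cables themselves are not edges of $G$.

**Link spindles.** For each link $\{c,c'\}$, create $2M$ vertices called *beads*. The beads $p_1,\dots,p_M$ are assigned to $c$, and the beads $q_1,\dots,q_M$ to $c'$. The subscript is the *index* of the bead. For $d=0,\dots,k-2$, add a spindle with two new apexes on the path

$$\Pi_d:\quad p_1,\ q_{1+2d},\ p_2,\ q_{2+2d},\ \dots,\ p_{M-2d},\ q_M .$$

On an edge of $\Pi_d$, the index of $q$ minus the index of $p$ is $2d$ or $2d-1$. So these paths are edge-disjoint.

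**Cable spindles.** Suppose the cable $c=uv$ belongs to $r\ge2$ links. Write $t^j_s$ for the bead of index $s$ assigned to $c$ by its $j$-th link. Add a spindle with apexes $u,v$ on the path

$$t^1_1,\dots,t^r_1,\ t^1_2,\dots,t^r_2,\ \dots,\ t^1_M,\dots,t^r_M .$$

Consecutive beads on this path come from different links.

The graph $G$ is simple and can be constructed in polynomial time.

We count its edges. There are $N=2M\Lambda$ beads and $n_0$ other vertices. The cable spindles have $3N-C$ edges in total. Each of the $(k-1)\Lambda$ link spindles has at least $6M-13k$ edges. Hence

$$|E(G)|\ \ge\ 3kN-C-13k^2\Lambda\ =\ 3k|V(G)|-D. \tag{1}$$

### 6.3 A stretching gives a drawing in $k$ layers

First we draw a model link. Put $p_s=(0,s)$ and $q_s=(1,s)$, and let $\sigma_d=2d-\tfrac12$. The function $y-\sigma_dx$ has value $s$ at $p_s$ and value $s+\tfrac12$ at $q_{s+2d}$. It is therefore strictly increasing along $\Pi_d$.

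It follows that the lines of direction $(1,\sigma_d)$ through the vertices of $\Pi_d$ are distinct, and each meets the path only once. So for large $\rho$, the spindle on $\Pi_d$ with apexes $\pm\rho(1,\sigma_d)$ is plane. Fix one $\rho$ that works for all $d$, and apply Lemma 9.

For each link $\{c,c'\}$, choose coordinates in which its needle lies on the $x$-axis and crosses $c$ at $(0,0)$ and $c'$ at $(1,0)$. Put $p_s$ on $c$ and $q_s$ on $c'$, both at height $\varepsilon s$. Put the apexes of $\Pi_d$ at $\pm\rho(1,\varepsilon\sigma_d)$.

After heights are multiplied by $1/\varepsilon$, this configuration tends to the model as $\varepsilon\to0$. Thus for small $\varepsilon$ each link spindle is plane and lies arbitrarily close to its needle. Assign the $k-1$ spindles of a link of colour $i$ to the $k-1$ layers other than $i$, one to each.

Next consider a cable $uv$, and let $t_1,\dots,t_m$ be its beads in path order. They lie on the open segment $uv$. Move $t_m$ slightly off the segment. Then, for $j=m-1,\dots,1$, move $t_j$ slightly into the interior of the triangle $u\,t_{j+1}\,v$. The cable spindle is now plane and lies in an arbitrarily thin triangle with base $uv$. The moves can be made so small that all link spindles remain plane.

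Put the rigid edges and cable spindles of colour $i$ in layer $i$. They do not cross, since $P_i\cup\Psi_i$ is plane. The link spindles in layer $i$ lie near pairwise disjoint needles that avoid the edges of $P_i\cup\Psi_i$. So every layer is plane. A final perturbation puts all vertices in general position.

### 6.4 A drawing in $k$ layers gives a stretching

Suppose $G$ has a straight-line drawing with $k$ plane layers.

**Step 1: almost every vertex is the hub of a wheel in every layer.** Extend each layer separately to a triangulation on $V(G)$, using curved edges. By (1), at most $D$ edges are added in total. Call a vertex *spoiled* if, in one of these triangulations, it lies on a face incident with an added edge. There are at most $4D$ spoiled vertices. Every other vertex $t$ has the following property.

> (∗) For each layer, the neighbours of $t$ in that layer form the vertex set of a cycle of $G$.

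These $k$ cycles partition the neighbourhood of $t$.

Divide the indices $1,\dots,M$ into $4D+3$ consecutive blocks of length $4k+1$. Some block $I$, other than the first and the last, contains the index of no spoiled bead.

**Step 2: the edges at a bead.** Let $t$ be a bead with index in $I$, created by the link $\lambda$ and assigned to the cable $uv$. It is an interior vertex of its cable path and of all the paths $\Pi_d$ of $\lambda$. Its neighbourhood is the disjoint union of three sets:

* its four neighbours $u,v,t^-,t^+$ in the cable spindle;
* the set $Y$ of the $2(k-1)$ apexes of $\lambda$;
* the set $Z$ of its $2(k-1)$ neighbours on the paths $\Pi_d$.

Vertices of $Y$ are adjacent only to beads of $\lambda$, and $t^-,t^+$ are not beads of $\lambda$. So in the cycles of (∗), both neighbours of each vertex of $Y$ lie in $Z$. Since $|Y|=|Z|$, these edges account for both cycle edges at every vertex of $Z$.

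Thus $Y\cup Z$ is a union of some of the cycles. The remaining four vertices must form a single cycle. Consequently:

> The four cable-spindle edges at $t$ lie in one layer $\chi(t)$. No link-spindle edge at $t$ lies in layer $\chi(t)$. Every other layer contains an edge from $t$ to $Z$.

**Step 3: each frame lies in one layer.** The beads of a cable $c=uv$ with index in $I$ form a subpath of its cable path. Consecutive beads share a cable-spindle edge, so they have the same value of $\chi$. Call this value $\chi(c)$. Layer $\chi(c)$ contains a path $u\,t\,v$ through a bead of $c$.

Consider a link $\{c,c'\}$, and let $s$ be the middle index of $I$. Let $\gamma$ be any layer other than $\chi(c)$. By Step 2, layer $\gamma$ contains an edge $p_sq_{s'}$ of this link. Here $|s-s'|\le2k$, so $s'\in I$. Applying Step 2 to $q_{s'}$ gives $\gamma\ne\chi(c')$. Since this holds for every $\gamma\neq\chi(c)$, we have $\chi(c)=\chi(c')$.

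All cables of colour $i$ are connected by links, so they share one value $\chi_i$. Layer $\chi_i$ therefore contains a subdivision of $\Phi_i$.

**Step 4: different frames lie in different layers.** Let $i\ne j$. The planar graph $P_i$ is disconnected, so it has fewer edges than the triangulation $T_j$. Choose an edge $uv$ of $T_j$ that is not in $P_i$. The frame $\Phi_j$ contains a path of length two from $u$ to $v$ through a private vertex. If $\chi_i=\chi_j$, that layer would contain a subdivision of $\Phi_i+uv$, contradicting Lemma 7. We may therefore number the layers so that $\chi_i=i$ for all $i$.

**Step 5: the rigid edges.** Let $uv$ be an edge of $P_i$. For $j\ne i$ it is not an edge of $P_j$, so $\Phi_j+uv$ is not planar. Hence $uv$ is not in layer $j$, and it must lie in layer $i$.

Layer $i$ thus contains the straight-line drawing of $P_i$ together with a subdivision of $\Phi_i$. This is a crossing-free drawing of $\Theta_i$. By Lemma 8, $\mathcal A$ is stretchable. This completes the proof of Theorem 3. ∎

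## 7. Open questions

The proof of Theorem 1 uses a disconnected crossing-free subgraph. It does not settle the case in which $F$ is a spanning tree, which is also asked in [1]. The graphs in Theorem 3 have vertices of large degree, and we do not know whether the theorem holds for graphs of bounded degree.
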